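# Light-cone Nicolai maps to all orders and the absence of polynomial maps in ten dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a light-cone gauge Nicolai map for supersymmetric Yang–Mills theory to all orders in the coupling in $d=3,4,6,10$. Retaining one non-propagating field accounts exactly for the four-fermion interaction, and the map needs no corrections in $\hbar$. It is generated by an explicit quadratic recursion. We then prove that polynomial maps, which exist in $d=4,6$, are impossible in $d=3$, in $d=10$ and for the $\mathcal N=4$ theory, with determinants matched in the usual way at the level of integrands. We also show that the map is non-unique at every order, and extend it to a superfield transformation with unit Jacobian.

## 1 Introduction

The Nicolai map turns the functional measure of a supersymmetric gauge theory, with the fermions integrated out, into a free measure [1]. In the Landau gauge it can be constructed to any order in all critical dimensions [2]. For general gauges, all-order constructions exist for the four-dimensional $\mathcal N=1$ and $\mathcal N=4$ theories [3–5]. The axial gauge map of [3] also works in the other critical dimensions at second order, but its authors did not expect this to continue.

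Bhave and Pant [6] obtained light-cone maps for the transverse fields in $d=3,4,6,10$ to order $g^2$. At that order they could neglect the four-fermion vertex that arises when the unphysical fields are eliminated. Lechtenfeld [7] included this vertex through a coupling flow in $d=4,10$, which makes the map a series in $\hbar$ as well as in $g$ [8]. He found that the classical part of his four-dimensional map is a polynomial, and raised the possibility of a polynomial map in $d=10$ and for $\mathcal N=4$.

Our first aim is an explicit, $\hbar$-independent map to all orders in every critical dimension. We keep the component $A_+$ and show that the gaugino operator then defines a symplectic form on the space of gauge fields. The map is a Darboux transformation of this form. The symplectic reading of supersymmetric actions is due to Morozov, Niemi and Palo [9], and we use the generalized self-dual field strengths of [10].

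Our second aim is to decide when a map can terminate. Complexified polynomial maps for the $\mathcal N=1$ and $\mathcal N=2$ theories go back to de Alfaro, Fubini, Furlan and Veneziano [11] (see also the discussion in [3]). We prove that $d=4$ and $d=6$ are the only critical dimensions with such maps. In particular, the classical and one-loop parts of a map cannot both terminate for $d=10$ or $\mathcal N=4$.

Section 2 contains the all-order map. Section 3 gives the polynomial maps in $d=4,6$, and section 4 excludes them in $d=3,10$. Sections 5 and 6 treat uniqueness and superspace. Conventions are collected in Appendix A.

## 2 Light-cone Nicolai map in all critical dimensions

Let $n=d-2\in\{1,2,4,8\}$. In the gauge $A_-=0$ the bosonic fields are $A=(A_+,A_i)$, $i=1,\dots,n$, with action

$$
S_g=\tfrac12\langle\partial_-A_+,\partial_-A_+\rangle+\langle F_{+i},\partial_-A_i\rangle-\tfrac14\langle F_{ij},F_{ij}\rangle .\tag{1}
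$$

Here $\langle X,Y\rangle=\int d^dx\,X^aY^a$. Eliminating the non-dynamical half of the gaugino leaves $n$ real components $\psi$ with action $\frac i2\langle\psi,\mathcal D\psi\rangle$, where [6,7]

$$
\mathcal D=-2D_++\gamma_i^T\gamma_j\,D_i\,\partial_-^{-1}D_j,\qquad \mathcal D_0=\Box\,\partial_-^{-1}.\tag{2}
$$

The $\gamma_i$ are real $n\times n$ matrices, and a subscript $0$ denotes $g=0$.

To make contact with the transverse formulation, set $\sigma=\partial_-A_+-\partial_-^{-1}D_i\partial_-A_i$. The full action is its value at $\sigma=0$ plus $\frac12\langle\sigma,\sigma\rangle+\langle\sigma,j\rangle$, with $j=-ig\,\partial_-^{-1}[\psi_i,\psi_i]$. Integrating over $\sigma$ produces the four-fermion term $-\frac12\langle j,j\rangle$. Keeping $A_+$ therefore treats that term exactly, while the fermion integral is just $\mathrm{Pf}\,\mathcal D$.

A Nicolai map is a transformation $T(A)=A+t(A)$, with Jacobi matrix $T'=\delta T/\delta A$, that has three properties.

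1. It satisfies the free-action condition $S_0[T(A)]=S_g[A]$.
2. It matches the determinants:
$$\mathrm{Tr}\log T'=\tfrac12\,\mathrm{Tr}\log(\mathcal D_0^{-1}\mathcal D).\tag{3}$$
3. It preserves $A_-=0$. This is automatic here.

Then $\langle Y[A]\rangle_g=\langle Y[T^{-1}A]\rangle_0$ for every functional $Y$. This includes all transverse correlators of the theory with the four-fermion vertex.

### 2.1 The fermion operator as a symplectic form

As shown in Appendix A, the $\gamma_i$ define $n-1$ antisymmetric matrices $I^\alpha$ such that

$$
C_{ijkl}\equiv I^\alpha_{ij}I^\alpha_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\varphi_{ijkl},\tag{4}
$$

with $\varphi$ totally antisymmetric. Put $F^\alpha=\frac12I^\alpha_{ij}F_{ij}$. Under a variation $\delta_vA=v$ we have $\delta_vF^\alpha=I^\alpha_{ij}D_iv_j$. In the basis of Appendix A, equation (2) reads

$$
\langle u,\mathcal Dv\rangle=-2\langle u_i,D_+v_i\rangle-\langle D_iu_i,\partial_-^{-1}D_jv_j\rangle-\langle\delta_uF^\alpha,\partial_-^{-1}\delta_vF^\alpha\rangle .\tag{5}
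$$

Consider the following one-form on field space:

$$
V_g(v)=\langle F_{+i},v_i\rangle+\tfrac12\langle\partial_-A_+,v_+\rangle-\tfrac12\langle F^\alpha,\partial_-^{-1}\delta_vF^\alpha\rangle .\tag{6}
$$

By (4), $F^\alpha F^\alpha$ differs from $\frac12F_{ij}F_{ij}$ by the total derivative $\frac14\varphi_{ijkl}F_{ij}F_{kl}$. Hence

$$
V_g(\partial_-A)=S_g .\tag{7}
$$

Next we compute $\Omega_g=\mathrm dV_g$, defined by $\Omega_g(u,v)=\delta_uV_g(v)-\delta_vV_g(u)$. The second variation of $F^\alpha$ is symmetric and drops out. With $\delta_uF_{+i}=D_+u_i-D_iu_+$ we get

$$
\Omega_g(u,v)=-2\langle u_i,D_+v_i\rangle+\langle u_+,D_iv_i\rangle-\langle D_iu_i,v_+\rangle-\langle u_+,\partial_-v_+\rangle-\langle\delta_uF^\alpha,\partial_-^{-1}\delta_vF^\alpha\rangle .
$$

Completing the square in $\hat u=\partial_-u_+-D_iu_i$ and comparing with (5) gives

$$
\Omega_g(u,v)=\langle u,\mathcal Dv\rangle+\langle\hat u,\partial_-^{-1}\hat v\rangle .\tag{8}
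$$

So the single one-form $V_g$ encodes both the bosonic action and the fermion operator. At $g=0$, translation invariance and (7) give $S_0=\frac12\Omega_0(A,\partial_-A)$.

### 2.2 The transformation

Let $f^\alpha=I^\alpha_{ij}\partial_iA_j$ and $B_{ij}=\frac12C_{ijkl}[A_k,A_l]$. Define

$$
W=V_g-V_0+\tfrac g4\,\mathrm d\langle f^\alpha,\partial_-^{-1}I^\alpha_{ij}[A_i,A_j]\rangle .
$$

The exact term serves only to simplify the result, which is $W=gW^{(1)}+g^2W^{(2)}$ with

$$
W^{(1)}(v)=\big\langle[A_+,A_j]-\partial_-^{-1}\partial_iB_{ij},\,v_j\big\rangle,\qquad
W^{(2)}(v)=-\tfrac12\big\langle[A_i,\partial_-^{-1}B_{ij}],\,v_j\big\rangle .\tag{9}
$$

The differential of a translation-invariant functional vanishes on $\partial_-A$. Therefore

$$
\mathrm dW=\Omega_g-\Omega_0,\qquad W(\partial_-A)=S_g-S_0 .\tag{10}
$$

We define $t$ by the quadratic equation

$$
\boxed{\;\Omega_0(t,v)+\tfrac12\,\Omega_0(t,\delta_vt)=W(v)\quad\text{for all }v.\;}\tag{11}
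$$

To solve it, write $\Omega_0(t,v)=\langle w_i,v_i\rangle+\langle w_+,v_+\rangle\equiv\langle w,v\rangle$. By (8) this means

$$
t_i=-\Box^{-1}(\partial_-w_i+\partial_iw_+),\qquad t_+=\partial_-^{-1}(w_++\partial_it_i).\tag{12}
$$

Expanding $t=\sum_{k\ge1}g^kt^{(k)}$, and likewise $w$, turns (11) into

$$
\langle w^{(k)},v\rangle=W^{(k)}(v)-\tfrac12\sum_{l=1}^{k-1}\langle w^{(l)},\delta_vt^{(k-l)}\rangle,\qquad W^{(k)}=0\ \ (k>2).\tag{13}
$$

The right side involves only lower orders, and $w^{(k)}$ is read off by partial integration. Thus (11) has a unique solution, and each order is a finite sum of tree diagrams. The first two orders are given by $w^{(1)}_+=0$ and

$$
\begin{aligned}
t^{(1)}_j&=\Box^{-1}\Big(\partial^\mu[A_\mu,A_j]+\tfrac12\varphi_{ijkl}\,\partial_i[A_k,A_l]\Big),\\
w^{(2)}_+&=\tfrac12[A_j,t^{(1)}_j],\\
w^{(2)}_j&=-\tfrac12[A_i,\partial_-^{-1}B_{ij}]-\tfrac12[A_+,t_j^{(1)}]+\tfrac12C_{ijkl}[A_i,\partial_-^{-1}\partial_kt^{(1)}_l].
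\end{aligned}\tag{14}
$$

### 2.3 Free action and Jacobian

The map commutes with translations, so $\delta_vt=\partial_-t$ when $v=\partial_-A$. Inserting this $v$ in (11) and using (10), we find

$$
S_0[A+t]-S_0[A]=\Omega_0(t,\partial_-A)+\tfrac12\Omega_0(t,\partial_-t)=S_g-S_0 .
$$

This is the free-action condition.

For the Jacobian, take the exterior derivative of (11):

$$
\Omega_0(\delta_ut,v)+\Omega_0(u,\delta_vt)+\Omega_0(\delta_ut,\delta_vt)=\Omega_g(u,v)-\Omega_0(u,v).
$$

This is the operator identity

$$
T'^{\,T}\,\Omega_0\,T'=\Omega_g .\tag{15}
$$

For series of the form $1+O(g)$, $\mathrm{Tr}\log$ is additive on products and invariant under conjugation and transposition. Hence $2\,\mathrm{Tr}\log T'=\mathrm{Tr}\log(\Omega_0^{-1}\Omega_g)$.

The substitution $u\mapsto(u_i,\hat u)$ in (8) is triangular, with field-independent diagonal blocks. It follows that $\mathrm{Tr}\log(\Omega_0^{-1}\Omega_g)=\mathrm{Tr}\log(\mathcal D_0^{-1}\mathcal D)$, which proves (3). Only relabellings of the loop momentum were used, and no tadpole was discarded.

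**We conclude that (12) and (13) define a Nicolai map to all orders in $d=3,4,6,10$.** The proof is unchanged when the fields are independent of some transverse coordinates, so it covers the $\mathcal N=2$ and $\mathcal N=4$ theories in four dimensions.

### 2.4 Comparison with the second-order map

On the linearized constraint $A_+=\partial_-^{-1}\partial_iA_i$, the first term of $t_j^{(1)}$ is the order-$g$ term of the map given in [6] for all critical dimensions. The second term is absent in $d=3,4$, and it can be removed in $d=6,10$ as follows.

Let $Z_j=\frac12\varphi_{ijkl}\Box^{-1}\partial_i[A_k,A_l]$ and $Z_+=0$. Since $\partial_jZ_j=0$, the variation of $S_0$ along $Z$ is $\langle Z_j,\Box A_j\rangle$, the integral of a total derivative. The functional divergence of $Z$ vanishes because $f^{aab}=0$. The flow of $Z$ thus preserves the free action and has unit Jacobian. Following $T$ by this flow for time $-g$ gives an all-order map whose order-$g$ term is that of [6].

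## 3 Polynomial maps in $d=4$ and $d=6$

The maps in this section are of the type found in [11]. We derive them in the present variables to show that the result of section 4 is sharp.

For $n=2$ we have $F^1=F_{12}$. For $n=4$ the axes can be chosen so that $F^\alpha=(F_{12}+F_{34},\,F_{13}-F_{24},\,\pm(F_{14}+F_{23}))$. Introduce $A_r=(A_{2r-1}-iA_{2r})/\sqrt2$, its conjugate $A_{\bar r}$, and $\mu=F_{r\bar r}$. In both cases

$$
F^\alpha F^\alpha=-\mu^2+2F_{rs}F_{\bar r\bar s},\tag{16}
$$

and this holds for any two-form. The vanishing of $\int F\wedge F$ and the Bianchi identity give, respectively,

$$
\langle F_{+\bar r},F_{-r}\rangle=\langle F_{+r},F_{-\bar r}\rangle+\langle F_{-+},\mu\rangle,\qquad
\langle F_{rs},F_{\bar r\bar s}\rangle=2\langle D_{\bar r}\partial_-^{-1}F_{rs},\partial_-A_{\bar s}\rangle .
$$

The action (7) then becomes

$$
S_g=\tfrac12\langle\xi,\xi\rangle+2\langle\xi_s,\partial_-A_{\bar s}\rangle,\qquad
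\xi=\partial_-A_++\mu,\qquad \xi_s=F_{+s}-D_{\bar r}\partial_-^{-1}F_{rs}.
$$

Leave $A_{\bar s}$ unchanged, and require the free $(\xi,\xi_s)$ of the new fields to equal the interacting $(\xi,\xi_s)$ of the old ones. The free-action condition is then manifest. The solution is

$$
\begin{aligned}
t_s&=-2g\,\Box^{-1}\Big(\partial_-[A_+,A_s]+\partial_s[A_r,A_{\bar r}]-\partial_{\bar r}[A_r,A_s]-\partial_-[A_{\bar r},\partial_-^{-1}F_{rs}]\Big),\\
t_+&=\partial_-^{-1}\big(\partial_{\bar r}t_r+g[A_r,A_{\bar r}]\big),\qquad t_{\bar s}=0 .
\end{aligned}\tag{17}
$$

It is linear in $g$ for $d=4$ and quadratic for $d=6$.

To find its Jacobian, vary at fixed $A_{\bar s}$ and eliminate $v_+$ using $\delta\xi=\partial_-v_+-D_{\bar r}v_r$. This gives $\mathrm{Tr}\log T'=\mathrm{Tr}\log(\mathcal M_0^{-1}\mathcal M)$, where

$$
(\mathcal Mv)_s=D_+v_s-D_s\partial_-^{-1}D_{\bar r}v_r-D_{\bar r}\partial_-^{-1}(D_rv_s-D_sv_r).
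$$

Now insert the polarized form of (16) in (5). For a holomorphic variation $\delta_v\mu=-D_iv_i$, and for an antiholomorphic one $\delta_u\mu=D_iu_i$. The pairing (5) therefore vanishes on two variations of the same type. On opposite types it equals $-2\langle u_{\bar s},(\mathcal Mv)_s\rangle$. Thus $\mathrm{Pf}\,\mathcal D\propto\det\mathcal M$, and (3) holds.

## 4 Absence of polynomial maps in $d=3$ and $d=10$

By a *tree map* we mean a series $T=A+\sum_{k\ge1}g^kt^{(k)}$ in which $t^{(k)}$ is a finite sum of Lie monomials in $k+1$ fields. The coefficients are arbitrary complex constants. The operators $\partial_\mu$, $\partial_-^{-1}$ and $\Box^{-1}$ may be inserted anywhere, with net derivative order $-k$ as dimensional analysis requires. The component $A_+$ may be kept, or eliminated by $\sigma=0$. The gauge group is $SU(N)$, and the same formula is to hold for all $N$.

This class contains the maps above and the classical gauge-field maps of [3,6,7] in this gauge. A tree map is *polynomial* if $t^{(k)}=0$ for all $k$ greater than some $M$.

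As in those papers, (3) is an equality of one-loop integrands. One may use colour identities and momentum conservation, cancel propagators, relabel the loop momentum of each graph and omit tadpoles. We prove the following.

**In $d=3$, in $d=10$, and in every reduction of the latter to at least three dimensions, no polynomial tree map satisfies (3). This remains true if the map has an order-$\hbar$ correction that is polynomial in the fields.**

We suppose that such a map exists. The plan is to extract the same residue from both sides of (3), and to write each residue as the trace of a product of finite matrices.

### 4.1 The ring residue

Insert $L>\max(M,2)$ plane waves with colour matrices $a_j$, momenta $k_j$ and transverse polarizations $\epsilon_j\in\mathbb C^n$. Give each the component $\epsilon_{j+}=k_{j\perp}\!\cdot\epsilon_j/k_{j-}$, so that both treatments of $A_+$ are covered. Take the multilinear part of (3) and extract the coefficient of $N\,\mathrm{tr}(a_1\cdots a_L)$, using

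$$
\mathrm{Tr}(\mathrm{ad}\,a_1\cdots\mathrm{ad}\,a_L)=N\,\mathrm{tr}(a_1\cdots a_L)+(-1)^LN\,\mathrm{tr}(a_L\cdots a_1)+\text{double traces}.\tag{18}
$$

For $N\ge L$ the different trace structures are linearly independent.

Call $p_j$ the loop momentum between legs $j-1$ and $j$, so that $k_j=p_j-p_{j+1}$. Use $p_{j-}$, $p_{j\perp}$ and $s_j=p_j^2$ as independent variables. The *ring residue* is the coefficient of $1/(s_1\cdots s_L)$ in the Laurent expansion of the integrand about $s=0$, at generic $p_{j-}$ and $p_{j\perp}$. It is well defined, because the other denominators, $p_{j-}$, $(p_i-p_j)_-$ and $(p_i-p_j)^2$, are non-zero there.

A graph with fewer than $L$ distinct loop propagators has no ring residue, however it is routed. A graph with all $L$ of them has each leg attached directly to the loop, and for $L\ge3$ this fixes its routing. The operations allowed in (3) therefore leave the ring residue unchanged, and the residues of the two sides must agree.

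The contributing graphs have no denominators other than $s_j$, $p_{j-}$, $k_{j-}$ and $k_j^2$. We may thus specialize the residue to even $L$ and alternating null momenta, $p_j=p$ for odd $j$ and $p_j=q$ for even $j$, with

$$
(p_+,p_-,p_\perp)=(0,2,0),\qquad(q_+,q_-,q_\perp)=(\tfrac12,1,e_1).
$$

Here $e_1$ is the first transverse unit vector. For these momenta $k_{j-}=\pm1$, $k_j^2=2$ and $\epsilon_+=-\epsilon^1$.

Each residue is now a linear function of the tensor $x=\epsilon_1\otimes\cdots\otimes\epsilon_L$. We write $x^R=\epsilon_L\otimes\cdots\otimes\epsilon_1$ and extend this reversal linearly.

The second term of (18) contributes the loop read backwards, with all momenta negated. The integrand is homogeneous of degree $-L$ and the $s_j$ are even in the momenta, so the negation cancels the factor $(-1)^L$. This contribution is therefore the forward one evaluated on $x^R$.

### 4.2 Jacobian

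Write $T'=1+X$. The only terms of $X$ that contribute are chains $\mathrm{ad}\,A\cdots\mathrm{ad}\,A$ of $m\le M$ single fields. Such a chain involves $m+1$ consecutive loop momenta.

For the sum of all chains of length $m$, take the residues on the interior lines. Let $X_m^{a,b}$ be the coefficient of $s^a\tilde s^{\,b}$, where $s$ and $\tilde s$ belong to the two end lines. Since $T$ has finitely many terms, $a,b\ge-P$ for some $P\ge1$.

When two chains are joined, the residue on their common line pairs the exponent $b$ with $-1-b$. Only exponents from $-P$ to $P-1$ can occur. Joining chains is therefore multiplication of the finite matrices

$$
(\hat X_m)^{aa'}=X_m^{a,\,-1-a'},
$$

which also carry the field-component indices. They are multilinear in the $m$ polarizations and act on a finite-dimensional space $H_0$.

In $\mathrm{Tr}\log(1+X)=-\sum_r\frac1r\mathrm{Tr}(-X)^r$, a division of the $L$ legs into $r$ cyclically consecutive blocks occurs $r$ times. The ring residue of the Jacobian is thus $-\tau(x)-\tau(x^R)$, where

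$$
\tau(x)=\sum_{\text{divisions}}\ \mathrm{tr}\prod_{\text{blocks}}(-\hat X_m).
$$

We express $\tau$ through a transfer matrix that stores the unfinished block. On the space $H_0\otimes\bigoplus_{m=0}^{M-1}(\mathbb C^n)^{\otimes m}$, with matrices acting from the right, define

$$
\rho_{pq}(\epsilon):\quad h\otimes(\epsilon_1\cdots\epsilon_{m-1})\ \longmapsto\ h\otimes(\epsilon_1\cdots\epsilon_{m-1}\epsilon)-h\,\hat X_m(\epsilon_1,\dots,\epsilon_{m-1},\epsilon)\otimes1 .
$$

The first term is omitted when $m=M$. The matrix $\hat X_m$ is evaluated on alternating momenta whose last step is $p\to q$. Define $\rho_{qp}$ in the same way with last step $q\to p$. Finally put $\rho(\epsilon\otimes\epsilon')=\rho_{pq}(\epsilon)\rho_{qp}(\epsilon')$, and extend $\rho$ multiplicatively and linearly to all tensors of even degree.

Each step either lengthens the stored block or completes it. A closed path in a trace must complete a block at least once, so closed paths correspond exactly to divisions. Hence

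$$
\tau(x)=\mathrm{tr}\,\rho(x).\tag{19}
$$

The size of these matrices is finite and independent of $L$. This is the consequence of polynomiality that we need.

### 4.3 Fermion determinant

Terms of $\mathcal D$ with two fields at one vertex lack a loop propagator and have no ring residue. By (2), the one-field vertex between the lines $p$ and $q$ is

$$
U(\epsilon)=-2\epsilon_++\gamma_i^T\gamma_j\Big(\epsilon^i\frac{q_j}{q_-}+\frac{p_i}{p_-}\epsilon^j\Big)=3\epsilon^1+\sum_{i\ge2}\epsilon^i\,\Gamma_i,\qquad\Gamma_i=\gamma_i^T\gamma_1 .
$$

Between $q$ and $p$ the vertex is $U(\epsilon)^T$. The two propagator numerators supply $(ip_-)(iq_-)=-2$. Define

$$
\rho_F(\epsilon\otimes\epsilon')=-2\,U(\epsilon)\,U(\epsilon')^T
$$

and extend it in the same way as $\rho$. Then $\rho_F(x^R)=\rho_F(x)^T$. The two orientations of the loop contribute equally, which cancels the factor $\frac12$ in (3). The ring residue of the right side is $-\mathrm{tr}\,\rho_F(x)$, and determinant matching requires

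$$
\mathrm{tr}\,\rho(x)+\mathrm{tr}\,\rho(x^R)=\mathrm{tr}\,\rho_F(x)\tag{20}
$$

for all tensors $x$ of sufficiently large even degree.

### 4.4 The contradiction

For $n=1$ and $n=8$, the image under $\rho_F$ of the tensors of degree four is the space of all $n\times n$ matrices. For $n=1$ this is clear.

For $n=8$, the seven matrices $\Gamma_i$ anticommute and square to $-1$. Any product of between one and six distinct $\Gamma_i$ anticommutes with some $\Gamma_j$ and so is traceless. The $1+7+21+35=64$ products of at most three of them are therefore orthogonal in the trace form, and they form a basis. Both $U$ and $U^T$ range over the span of $1$ and the $\Gamma_i$, which proves the claim.

Choose $y$ of degree four with $\rho_F(y)=E=\mathrm{diag}(1,0,\dots,0)$, and put $z=\frac12(y+y^R)$. Since $E=E^T$, we have $\rho_F(z)=E$ as well as $z^R=z$. Taking $x=z^{\otimes m}$ in (20) gives

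$$
2\,\mathrm{tr}\,\rho(z)^m=1\qquad\text{for all large }m .\tag{21}
$$

The left side is $2\sum_\lambda\nu_\lambda\lambda^m$, where $\lambda$ runs over the distinct non-zero eigenvalues of $\rho(z)$ and the multiplicities $\nu_\lambda$ are integers. The sequences $\lambda^m$ are linearly independent by the Vandermonde determinant. So (21) demands $\nu_1=\frac12$, which is impossible.

The momenta $p,q$ span only the directions $+,-,1$, while the polarizations run over all eight transverse components. The argument therefore applies to the dimensional reductions, including $\mathcal N=4$.

Finally, a correction $\hbar T^{(1)}$ to the map changes (3) by a multiple of the order-$\hbar$ part of $S_0[T]$ [7,8]. The four-fermion vertex, if present, enters the effective action only at order $\hbar^2$. If the classical map and $T^{(1)}$ are both polynomial, the extra term has bounded degree in the fields. It does not affect (20) for large $L$, and the proof is complete.

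The same argument explains the exceptions. For $n=2$, transposition exchanges the two rank-one projectors in the algebra generated by the $U$'s. For $n=4$, every projector in that algebra has even rank. In neither case is a symmetric $E$ of rank one available.

## 5 Non-uniqueness at every order

Bhave and Pant found two different maps in $d=4$ and suggested that higher orders might select one of them [6]. Other ambiguities of the map were studied in [12]. Equation (11) shows that no finite number of orders can fix the map.

Section 2.3 used only the properties (10). These survive the replacement $W\to W+\mathrm dG$ for any translation-invariant $G=\sum_{k\ge1}g^kG_k$, with $G_k$ of degree $k+2$ in the fields. Each $G$ therefore gives an all-order Nicolai map.

Conversely, if a translation-invariant map satisfies (15), then the two sides of (11) differ by a closed one-form. By the Poincaré lemma, applied degree by degree, this form is $\mathrm dG$. The functionals $G$ thus parametrize all such maps.

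If $G$ starts at order $g^k$, the new map first differs from the old one at that order. Such functionals exist for every $k$. An example is

$$
G_k=\langle\partial_-A_j,\,O_k\,\partial_-^{-1}A_j\rangle,\qquad O_k=\mathrm{ad}A_+\,(\Box^{-1}\partial_-\,\mathrm{ad}A_+)^{k-1}.
$$

As $O_k$ is antisymmetric, the symmetrized kernel of $G_k$ is proportional to $O_k(p,q)\,(p_-/q_--q_-/p_-)$, which is non-zero. A map satisfying all three conditions can therefore be changed at any order without altering the lower ones.

In $d=4$, write $z$ for the single holomorphic index. Equation (9) gives $w^{(1)}_z=[A_+,A_z]-\partial_-^{-1}\partial_z[A_{\bar z},A_z]$. The real functional

$$
G=g\,\langle\partial_zA_{\bar z}-\partial_{\bar z}A_z,\ \partial_-^{-1}[A_z,A_{\bar z}]\rangle
$$

adds to this $\partial_-^{-1}\partial_z[A_{\bar z},A_z]-[\partial_-^{-1}(\partial_zA_{\bar z}-\partial_{\bar z}A_z),A_z]$. On the linearized constraint the sum is $2[\partial_-^{-1}\partial_{\bar z}A_z,A_z]$, so that

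$$
t^{(1)}_z=-2\,\Box^{-1}\partial_-[\partial_-^{-1}\partial_{\bar z}A_z,A_z].
$$

This is the order-$g$ term of the 'simple' map of [6]. The two maps of that paper already differ at order $g$, and both of their order-$g$ terms extend to exact maps.

## 6 The map in superspace

Add an anticommuting field $\eta$ and write $\Psi=(\eta,\psi_i)$. By (8), the action

$$
S_g[A]+\tfrac i2\,\Omega_g(\Psi,\Psi)
$$

is the super Yang–Mills action plus a decoupled Gaussian term for $\hat\Psi=\partial_-\eta-D_i\psi_i$. Apply the map of section 2 to the superfield $A+\theta\Psi$:

$$
T(A+\theta\Psi)=T(A)+\theta\,T'\Psi .
$$

The free-action condition and (15) show that this sends the full action to the free one. The super-Jacobi matrix is triangular, with both diagonal blocks equal to $T'$. Its Berezinian is exactly one.

The transformation commutes with the supercharge $QA=\Psi$, $Q\Psi=-i\partial_-A$. A superfield map with unit Jacobian was given in [6] for $\mathcal N=1$ to order $g^2$, and the maximal theory was posed there as a goal. The present map holds to all orders and includes $\mathcal N=4$, although it keeps only one supercharge manifest.

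## 7 Discussion

With $A_+$ retained, an $\hbar$-independent light-cone Nicolai map exists to all orders in every critical dimension. It can be chosen polynomial exactly when $d=4$ or $d=6$. In the other two cases the gaugino is irreducibly real, and a terminating Jacobian cannot supply the square root in its Pfaffian.

All statements concern formal power series and unregularized integrands, as in the earlier work. Section 4 does not address kernels outside the class of tree maps, or equalities that hold only after loop integration. It also allows a polynomial classical map accompanied by a non-terminating one-loop correction, a pattern that occurs in quantum mechanics on Kähler manifolds [13].

## Appendix A. Notation and conventions

The metric is $ds^2=-2dx^+dx^-+dx^idx^i$, so that $\partial^+=-\partial_-$ and $\Box=-2\partial_+\partial_-+\partial_i\partial_i$. We write $[X,Y]^a=f^{abc}X^bY^c$, $D_\mu=\partial_\mu+g\,\mathrm{ad}A_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu]$. As in [7], $\partial_-^{-1}$ is an antisymmetric inverse of $\partial_-$. The inverse $\Box^{-1}$ is symmetric, and total derivatives are dropped.

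The transverse gamma matrices obey

$$
\gamma_i^T\gamma_k+\gamma_k^T\gamma_i=2\delta_{ik}=\gamma_i\gamma_k^T+\gamma_k\gamma_i^T .\tag{A.1}
$$

Real $n\times n$ solutions exist precisely for $n=1,2,4,8$. This is where the critical dimensions enter.

Label the rows of $\gamma_i$ by $0$ and $\alpha=1,\dots,n-1$. By (A.1), the zeroth rows of the $n$ matrices are orthonormal. An orthogonal change of spinor basis therefore gives $(\gamma_i)_{0j}=\delta_{ij}$, which identifies the index of $\psi$ with a transverse vector index. Define $I^\alpha_{ij}=(\gamma_i)_{\alpha j}$. Then $\gamma_iD_iv$ has components $(D_iv_i,\ \delta_vF^\alpha)$, and (5) follows from (2) by one partial integration.

The second relation in (A.1) says that the $I^\alpha$ are antisymmetric and anticommute, and that each squares to $-1$. The first relation gives

$$
C_{ijkl}+C_{kjil}=2\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{kj}\delta_{il}.
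$$

Hence the tensor $\varphi$ defined by (4) is antisymmetric under $i\leftrightarrow k$. It is also antisymmetric under $i\leftrightarrow j$ and $k\leftrightarrow l$, so it is totally antisymmetric.
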